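\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newcommand{\exn}{{\bf E}}
\newcommand{\pr}{{\bf P}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Bs}{\mathscr{B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ph}{\widehat P}

\newtheorem{theo}{Theorem}
\newtheorem{lemo}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rema}{Remark}

\title{Equilibrium and Gaussian fluctuations for planar tissues growing by random cell division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a planar tissue of polygonal cells in which every cell divides once per generation, each division adding a side to two neighboring cells. Using a mean-field approximation, Gibson, Patel, Nagpal and Perrimon predicted in 2006 that the proportions of $k$-sided cells approach a limit that does not depend on the initial tissue. We prove this for the spatial model itself. The frequencies of all local patterns converge almost surely and exponentially fast to those of a single infinite random triangulation, whose degree distribution differs from the mean-field one. We also show that the fluctuations have the same structure as in a P\'olya urn with finitely many colors: they consist of finitely many exponential terms with random coefficients and an asymptotically normal remainder. The key step is to show that random divisions stretch graph distances faster than influence can travel between cells.
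\end{abstract}

\section{Introduction and main results}

Tissue growth by random cell division is well understood when the tissue is idealized as a single row of cells. The numbers of cells between markers then form a multicolor P\'olya urn~\cite{BiLa09}, and Borovkov~\cite{Bo19} used this to obtain Gaussian process approximations for the growing tissue. The reduction to an urn works because a division in a row leaves the other cells as they were. In a two-dimensional sheet of cells, an epithelium, this is no longer so. The cells are polygons meeting three at a corner. The wall created by a division ends on two sides of the mother cell and gives an extra side to each of two neighbors, which changes the way they divide in their turn.

The basic statistic of an epithelium, measured since the work of Lewis~\cite{Le28}, is the proportion of its cells having $k$ sides. Gibson, Patel, Nagpal and Perrimon~\cite{GPNP06} found nearly the same proportions in very distant organisms. Their explanation was that random division alone drives any tissue to one equilibrium. To derive this, they replaced the interaction by the mean-field assumption that every cell gains exactly one side per generation. The number of sides along a line of descent then becomes a Markov chain. Its stationary law fits the data well, except that it gives no mass to quadrilaterals, which are observed. Sandersius et al.~\cite{SCWN11} showed that the fit is lost under natural changes to the chain, and argued that spatial correlations cannot be neglected. Further approximate equations were studied in~\cite{Ab17,KZS19}, and models that keep the whole planar network were simulated in~\cite{PGGN09,XKJ18}. We know of no proof that the spatial model has an equilibrium, or that it forgets its initial state.

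Theorem~\ref{T1} below establishes both facts, for all local statistics and with an exponential rate. Theorem~\ref{T2} describes the fluctuations down to their Gaussian part.

Limit laws for randomly divided polygons go back to~\cite{CoMo88,CoCh96}. The exact results of this kind known to us concern schemes in which the expected numbers of cells of the various types satisfy closed equations. The same is true of vertex splitting in trees~\cite{DDJS09,StTh15}, where a split does not change the degrees of the neighbors. Such models belong to the theory of multitype branching processes and generalized urns~\cite{KeSt66,AtKa68,Ja04}. In our model, the equation for single cells involves adjacent pairs, the one for pairs involves larger patterns, and so on. The model is a random graph grammar in the spirit of Malyshev~\cite{Ma98}, and it has no small parameter.

We work with the dual graph, whose vertices are the cells. A \emph{tissue} is a finite simple triangulation of the oriented sphere with all degrees at least~$4$. The degree of a cell is its number of sides. A cell $v$ with neighbors $u_0,\ldots,u_{k-1}$, listed in cyclic order and indexed modulo~$k$, \emph{divides} as follows. Draw $I$ uniformly from $\{0,\ldots,k-1\}$ and, independently, $M$ from a law $p_k$ on $\{2,\ldots,k-2\}$. Replace $v$ by two adjacent daughters $v0$ and $v1$, and join
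\[
v0\ \mbox{ to }\ u_I,\ldots,u_{I+M},\qquad v1\ \mbox{ to }\ u_{I+M},\ldots,u_{I+k}.
\]
The result is again a tissue. The daughters have degrees $M+2$ and $k-M+2$. We call $\{u_I,u_{I+M}\}$ the \emph{cut} and say that these two cells are \emph{hit}; each of them gains a side. We assume throughout that, for some $b<\infty$ and all $k\ge4$, $2\le m\le k-2$ and $t\in[0,1]$,
\begin{equation}\label{rule}
p_k(m)=p_k(k-m)>0,\qquad \sum_j p_k(j)e^{t(j-k/2)}\le e^{bt^2k}.
\end{equation}
The rule of~\cite{GPNP06}, in which $M-2$ is binomial with parameters $k-4$ and $1/2$, satisfies~\eqref{rule} with $b=1/8$.

In one \emph{generation}, each cell present at its start divides once, the division times $\tau_v$ being independent and uniform on $(0,1)$. Starting from an arbitrary tissue $G_0$ with $N$ cells, we obtain tissues $G_g$ with $n_g=2^gN$ cells.

For a rooted tissue $x=(G,o)$, let $B_R(x)$ be the set of cells within graph distance $R$ of the root~$o$. For a set $U$ of cells, let $\overline U$ consist of $U$ and all its neighbors. A \emph{matching on $U$} from $G$ to $G'$ is an injection $\varphi$ of $\overline U$ into $G'$ that carries the cyclic list of neighbors of each $v\in U$ onto that of $\varphi(v)$. Write $x\equiv_Ry$ if there is a root-preserving matching on $B_R(x)$ from $x$ to~$y$. This is an equivalence relation, and we call its classes \emph{$R$-classes}. A function is \emph{$R$-local} if it is constant on $R$-classes, and \emph{local} if it is $R$-local for some~$R$. Put
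\[
S_g(f):=\sum_{v\in G_g}f(G_g,v).
\]
For $f_k:=\ind(\deg o=k)$, this is the number of $k$-sided cells.

\begin{theo}\label{T1}
There exist a law $\pi$ on infinite rooted planar triangulations and a number $\rho<1$, both depending only on $(p_k)$, such that, for every initial tissue $G_0$ and every bounded local function $f$,
\[
S_g(f)/n_g=\pi(f)+O(\rho^g)\quad\mbox{a.s.\ and in }L^2 .
\]
The limiting proportions $\pi_k:=\pi(f_k)$ are positive for all $k\ge4$, decay at least exponentially in~$k$, and satisfy $\sum_kk\pi_k=6$.
\end{theo}

Thus the convergence predicted in~\cite{GPNP06} does take place. As $\pi_4>0$, the limit is not the mean-field law.

\begin{coro}\label{C1}
Almost surely, the tissues $G_g$ converge to $\pi$ in the sense of Benjamini and Schramm~{\rm\cite{BeSc01}}. The limiting triangulation is a.s.\ recurrent, and $\int|B_R|\,d\pi\le e^{C\ln^2R}$ for some $C<\infty$ and all $R\ge2$.
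\end{coro}

The next result shows that the tissue fluctuates like a generalized P\'olya urn with finitely many colors.

\begin{theo}\label{T2}
There is a finite, possibly empty, set $\Lambda\subset\{\lambda\in\mathbb C:\sqrt2\le|\lambda|<2\}$, depending only on $(p_k)$, with the following property. For every bounded real local function $f$, there exist an integer $\kappa\ge0$ and a number $\sigma\ge0$ such that, for every $G_0$,
\[
\frac{S_g(f)-n_g\pi(f)-\sum_{\lambda\in\Lambda}\lambda^gW_\lambda(g)}{(n_g\,g^\kappa)^{1/2}}
\stackrel{d}{\longrightarrow}N(0,\sigma^2)\quad\mbox{as }g\to\infty,
\]
where the $W_\lambda$ are polynomials with square integrable random coefficients. One has $\kappa=0$ unless $\Lambda$ meets the circle $|\lambda|=\sqrt2$. For the polygon counts $f=f_k$, $k\ge4$, one has $\sigma>0$.
\end{theo}

For branching processes without interaction, the threshold $\sqrt2$ is that of Kesten and Stigum~\cite{KeSt66}, and expansions of this form can be found in~\cite{KoSa23}.

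\begin{rema}\rm
We obtain no formula for the $\pi_k$, and we do not decide whether $\Lambda$ is empty for the binomial rule. The proofs need exponential tails for the degrees. They do not cover the rule in which all admissible cuts are equally likely, nor exponentially distributed cell lifetimes.
\end{rema}

\section{Proofs}

We follow the tissue as seen from a random line of descent. The main estimate is Lemma~\ref{L2}, which shows that distances are stretched. As a result, two tissues that agree on a large regular ball are likely to agree near the root forever (Lemma~\ref{L5}). One such ball can be produced from any starting tissue (Lemma~\ref{L6}). These facts yield a spectral decomposition (Lemma~\ref{L7}), from which both theorems follow. The general tools are classical: the many-to-one formula, couplings that track disagreements, and Doeblin--Fortet inequalities~\cite{HeHe01}. The weights in our norm are modelled on those used for Young towers~\cite{Yo98}.

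Unless stated otherwise, $c$ and $C$ are positive constants depending only on $(p_k)$, and ``large'' means exceeding such a constant. Within a generation, ``the past'' includes all the division times of that generation. Three facts are immediate from the definitions.
\begin{itemize}
\item[(F1)] Ancestors of adjacent cells are adjacent or equal. So passing to ancestors does not increase distances.
\item[(F2)] A cell of degree $k$ at the start of a generation has degree in $[k,2k]$ when it divides.
\item[(F3)] Given the past, a dividing cell of current degree $K$ hits a specified neighbor with probability $2/K\le1/2$.
\end{itemize}

Let $X_g=(G_g,o_g)$, where $o_{g+1}$ is a daughter of $o_g$ chosen by a fair coin. This is a Markov chain; denote its transition operator by~$P$. If $\Fc_g$ is the history of the unrooted tissue up to $G_g$, then
\begin{equation}\label{m21}
\exn(S_{g+1}(F)\,|\,\Fc_g)=2S_g(PF).
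\end{equation}
The \emph{height} of a cell is the distance in $G_0$ from $o_0$ to the cell's ancestor. By~(F1), the heights of adjacent cells differ by at most one. Let $\Delta_R(x)$ be the largest degree in $B_R(x)$, and put $\gamma:=0.95$, $\beta:=0.96$.

\begin{lemo}\label{L1}
There is a $\theta>0$ with the following properties. Fix in advance a line of descent for each cell of a set $U\subset G_0$, and let $d_g$ be the sum of the degrees in $G_g$ of the $|U|$ designated cells. Then
\begin{align}
\exn e^{\theta d_g}&\le \exp\{\theta(\gamma^gd_0+60|U|)\},\label{deg}\\
\exn\exp\Bigl\{\frac\theta{20}\sum_{g=T}^{2T-1}d_g\Bigr\}&\le\exp\{\theta(\gamma^Td_0+6T|U|)\}.\label{degsum}
\end{align}
For all large $r$, the function $V_r(x):=\exp\{\theta(\Delta_r(x)-r^2)^+/8\}$ satisfies
\begin{equation}\label{lyap}
P^gV_r^8\le2+2^{-g}V_r^{8\beta},\qquad g\ge1.
\end{equation}
\end{lemo}

\begin{proof}
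Condition on the division times of the first generation. Let $v\in U$ have initial degree $k$, and let $a$ of its neighbors divide before it. Let $H$ be the number of hits on $v$, and $H'$ the number of hits on its designated daughter. That daughter is born with degree $M+2$, where $M$ has law $p_{k+H}$ by symmetry. It ends the generation with degree $k'=M+2+H'$.

Let $\widetilde H$ and $\widetilde H'$ be obtained from $H$ and $H'$ by subtracting from each hit indicator its conditional mean given the past. Put $\widetilde M:=M-(k+H)/2$. By (F3), $H\le a/2+\widetilde H$ and
\[
H'-\widetilde H'\le\tfrac12\min(k-a,M+1)\le0.3(k-a)+0.2(M+1).
\]
On substituting, the terms containing $a$ cancel:
\[
k'\le0.9k+2.2+\bigl(0.6\widetilde H+1.2\widetilde M+\widetilde H'\bigr).
\]
The sum of the brackets over $v\in U$ is the final value of a martingale indexed by the successive divisions. Its increment at the division of a cell $u$ has two parts. The first is a centered version of a $[0,2]$-valued variable, and it vanishes unless $u$ is one of the at most $d_0$ cells initially adjacent to~$U$. The second is $1.2\widetilde M$, present only if $u\in U$. By Hoeffding's lemma, \eqref{rule}, (F2) and the Cauchy--Schwarz inequality, the moment generating function of the final value is at most $e^{Ct^2d_0}$ for $0\le t\le0.4$. So, for a small enough $\theta$,
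\begin{equation}\label{one}
\exn e^{td_1}\le e^{t(\gamma d_0+3|U|)},\qquad0\le t\le\theta .
\end{equation}
Iterating this backwards in time gives \eqref{deg} and \eqref{degsum}. In the latter case the successive coefficients stay below $\theta$ because $\sum_{j\ge0}\gamma^j=20$.

Put $d:=\max(\Delta_r(x),r^2)$. The cells of $B_r(X_1)$ are among the at most $2d^{r+1}$ daughters of cells of $B_r(x)$. Hence, by~\eqref{one}, for large $r$,
\[
PV_r^8(x)\le1+2d^{r+1}e^{\theta(\gamma d+3-r^2)}\le1+e^{\theta(\beta d-r^2)}\le1+\tfrac12V_r^{8\beta}(x).
\]
Now \eqref{lyap} follows by induction.
\end{proof}

\begin{lemo}\label{L2}
There exist $\ep\in(0,1/8)$ and $C_0$ such that the following holds for all large integers~$R$. If $\Delta_R(x)\le2R^2$ and $g\ge C_0\ln R$ then, with $\pr_x$-probability at least $1-R^{-20R}$, all cells of $B_{(1+\ep)R}(X_g)$ have heights at most $(1-\ep)R$.
\end{lemo}

\begin{proof}
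We will choose constants $A\ge1$, an even $L\ge128A$ and $C_1$, in this order. Put
\[
\ep:=\frac1{8L},\qquad J:=\Bigl\lceil\frac R{2L}\Bigr\rceil,\qquad\ell:=JL,\qquad T:=\lceil C_1\ln R\rceil .
\]
By (F1), it suffices to consider $g=2T$.

\emph{Step 1: straight segments.} Let $H:=\lfloor(1-\ep)R\rfloor+1\le R$. Take $\lfloor H/L\rfloor$ disjoint blocks of $L$ consecutive integers in $\{1,\ldots,H\}$. A \emph{straight segment} is a path of $L$ cells whose heights run through a block in increasing order. A \emph{family} is a collection of $J$ straight segments belonging to different blocks.

Suppose that a path in $G_{2T}$ with at most $(1+\ep)R$ edges leads from the root to height $H$, and stop it when it first gets there. Exactly $H$ of its edges reach a new record height, and fewer than $2\ep R$ do not. Consider the portion of the path between its first visits to the bottom and to the top of a block. It is a straight segment unless it contains an edge of the second kind. Since $\lfloor H/L\rfloor-2\ep R\ge J$ for large $R$, the path contains a family.

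By (F1), the ancestors of this family form a family at every earlier moment. Those in $G_0$ lie on a walk of $2R$ steps in $B_R(x)$ that starts at the root and is allowed to pause. The number of families in $G_0$ lying on such walks is at most
\[
(2R^2+1)^{2R}\,2^{2R+1}\le R^{5R}.
\]
Fix one of them. A \emph{lift} of it at a later moment is a choice of one descendant of each of its $\ell$ cells that is again a family. It remains to show that a lift exists in $G_{2T}$ with probability at most $R^{-25R}$.

\emph{Step 2: one division.} When a cell $v$ of a lift divides, the lift is replaced by $0$, $1$ or $2$ lifts. Let $\mu$ be the conditional mean of their number, and $K$ the current degree of~$v$. If $v$ is an end of its segment, then $\mu=1+2/K\le3/2$. We claim that, for an interior cell,
\begin{equation}\label{mu}
\mu=1\ \mbox{ if }K=4,\qquad\mu\le1-1/K\ \mbox{ if }K\ge5.
\end{equation}
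The two neighbors of $v$ in the segment have heights differing by two, so they are not adjacent. Hence we can number the neighbors of $v$ cyclically so that these two have positions $0$ and $j$, where $2\le j\le K/2$. There are two new lifts if the cut is $\{0,j\}$, none if the cut strictly separates $0$ from $j$, and one otherwise.

Given $m=\min(M,K-M)$, the cut is distributed as $\{I,I+m\}$ with $I$ uniform. The two distinct values $I=j-1$ and $I=K+1-m$ both give separating cuts. At most one value of $I$ gives the cut $\{0,j\}$, unless $m=j=K/2$. In that case two values do, and the other $K-2$ separate. This proves~\eqref{mu}.

Group the interior cells of each segment into $(L-2)/2$ adjacent pairs. Suppose that, in some generation, the first cell of a pair to divide has degree $4$ at that moment. The lift survives only if the cut hits both neighbors of this cell in the segment. Its partner then has degree at least $5$ when it divides. So, along the ancestry of a surviving lift, each pair contributes a division with $K\ge5$ in every generation.

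\emph{Step 3: a supermartingale.} Take $C_1$ so large that $2R^2\gamma^T\le1$. There are $2^{2T\ell}$ ways to choose lines of descent up to $G_{2T}$ for the $\ell$ cells. By~\eqref{degsum}, there is an $A$, depending only on~$\theta$, such that with probability at least $1-e^{-T\ell}$ all these choices satisfy
\begin{equation}\label{avg}
d_T+\cdots+d_{2T-1}\le AT\ell .
\end{equation}

Give the initial family weight one. Whenever a cell of a lift divides, give each resulting lift the old weight divided by~$\mu$. The total weight is a nonnegative supermartingale.

Suppose that \eqref{avg} holds and that a lift exists in $G_{2T}$. Between $G_T$ and $G_{2T}$, its ancestry contains at least $TJ(L-2)/2\ge T\ell/4$ divisions of interior cells with $K\ge5$. By (F2), the sum of these $K$ is at most $2AT\ell$. By the Cauchy--Schwarz inequality, the sum of their reciprocals is at least $T\ell/(32A)$. The whole ancestry contains $4JT$ divisions of end cells. So the weight of the lift is at least
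\[
e^{T\ell/(32A)}(3/2)^{-4JT}\ge e^{T\ell/(32A)-2T\ell/L}\ge e^{T\ell/(64A)}.
\]
By Markov's inequality, a lift exists with probability at most $e^{-T\ell}+e^{-T\ell/(64A)}$. As $\ell\ge R/2$, this is at most $R^{-25R}$ if $C_1$ is large enough.
\end{proof}

Fix a large integer $R_0$ and define
\begin{gather*}
R_{i+1}:=\lfloor(1+\ep)R_i\rfloor,\qquad T_i:=\lceil C_0\ln R_i\rceil,\qquad s_i:=\sum_{j<i}T_j,\qquad\eta_i:=\exp(-R_i^{1/8}),\\
\Gc_i:=\bigl\{x:\ |B_{R_i}(x)|\le\exp(R_i^{1/4}),\ \Delta_{R_i}(x)\le R_i^{1/3}\bigr\}.
\end{gather*}
The radii $R_i$ grow geometrically, and $s_i\sim ci^2$. The set $\Gc_i$ is a finite union of $R_i$-classes. Let $r_i$ be the smallest of the $R_j$ that is at least $R_i^{1/8}$.

\begin{lemo}\label{L3}
{\rm(i)} If $i$ is large and $\Delta_{r_i}(x)\le2r_i^2$, then $\pr_x(X_{s_i}\notin\Gc_i)\le\eta_i$.

{\rm(ii)} For each $x$, there is a $C_x<\infty$ such that, for all $i$ and $g$,
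\[
\pr_x(X_g\notin\Gc_i)\le C_x\eta_i,\qquad\exn_x|B_{R_i}(X_g)|^2\le C_x4^{s_i}.
\]
\end{lemo}

\begin{proof}
Suppose that $\Delta_{R_j}(x)\le2R_j^2$, so that $|B_{R_j}(x)|\le b_j:=(2R_j^2)^{R_j+1}$. By Lemma~\ref{L2} and~\eqref{deg}, outside an event of probability at most
\[
R_j^{-20R_j}+2^{T_j}b_je^{\theta(60-R_j^2/10)}\le2R_j^{-20R_j},
\]
the cells of $B_{R_{j+1}}(X_{T_j})$ descend from $B_{R_j}(x)$ and have degrees at most $2R_j^2$. This step can then be repeated. Using also (F1), we get for $i\ge j$ and $g\ge s_i-s_j$ that
\begin{equation}\label{climb}
\pr_x\bigl(\mbox{all cells of }B_{R_i}(X_g)\mbox{ descend from }B_{R_j}(x)\bigr)\ge1-R_j^{-19R_j}.
\end{equation}

(i) Take $R_j=r_i\le2R_i^{1/8}$. At time $s_i$, the ball $B_{R_j}(x)$ has at most $2^{s_i}b_j\le\exp(R_i^{1/4})$ descendants. By~\eqref{deg}, each of them has degree exceeding $R_i^{1/3}$ with probability at most $\exp\{\theta(2r_i^2+60-R_i^{1/3})\}$. Together with~\eqref{climb}, this gives~(i).

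(ii) Let $x$ have $N$ cells. If $R_j^2\ge N$, then $V_{R_j}(x)=1$, and \eqref{lyap} gives
\begin{equation}\label{maxdeg}
\pr_x(\Delta_{R_j}(X_g)>2R_j^2)\le3e^{-\theta R_j^2},\qquad g\ge0.
\end{equation}
For $g\ge s_i$, the first bound follows by applying \eqref{maxdeg} and~(i) at time $g-s_i$. For $g<s_i$, the whole tissue has at most $N2^{s_i}$ cells, and we apply \eqref{deg} to each of them.

For the second bound, we claim that, whenever $R_j^2\ge N$,
\[
\pr_x\bigl(|B_{R_i}(X_g)|>2^{s_i}b_j\bigr)\le3e^{-\theta R_j^2}+R_j^{-19R_j}.
\]
If $j>i$, this follows from~\eqref{maxdeg}. If $j\le i$ and $g\ge s_i-s_j$, apply \eqref{maxdeg} and~\eqref{climb} at time $g-s_i+s_j$. In the remaining case, the tissue has at most $2^{s_i}b_j$ cells. Since $b_{j+1}\le R_j^{3R_j}$, summation over $j$ completes the proof.
\end{proof}

To compare different tissues, we realize a generation as follows. Each cell $v$ receives independent \emph{data}: its time $\tau_v$, a uniformly chosen neighbor $v^*$, and a uniform random variable~$\zeta_v$. When $v$ divides, its neighbors are numbered starting from $v^*$ or, if $v^*$ has already divided, from the first daughter of $v^*$ that is adjacent to~$v$. The pair $(I,M)$ is a fixed function of $\zeta_v$ and the current degree.

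\begin{lemo}\label{L4}
Let $\varphi$ be a matching on $U$ from $G$ to $G'$. Run one generation in both tissues, with the data corresponding under $\varphi$ on $U$ and the times corresponding on $\overline U$. Call the cells of $U$ clean and the other cells of $G$ dirty. Daughters inherit their mother's status, and when a dirty cell divides, all its neighbors become dirty. Then the following hold at the end of the generation.

{\rm(i)} The map $vj\mapsto\varphi(v)j$, $j=0,1$, gives a matching on the set of clean cells.

{\rm(ii)} If $U$ contains no path of $w$ cells with increasing times, then the mother of every dirty cell is within distance $w$ of $G\setminus U$.
\end{lemo}

\begin{proof}
(i) We check that a matching on the current clean set persists through each division. A clean cell and its image divide simultaneously and with corresponding cuts, so all the relevant lists change in the same way. A dirty cell with a clean neighbor also divides simultaneously with its image. The cells that stay clean do not have it in their lists and, by injectivity, their images do not have its image in theirs. So these lists do not change. No other division, in either tissue, affects the list of a clean cell or of its image.

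(ii) Trace back the divisions that made a cell dirty. By (F1), this gives a sequence $v_0,\ldots,v_m$ of successively adjacent cells of $G$ ending at its mother, where $v_0\notin U$, and $v_1,\ldots,v_{m-1}$ lie in $U$ and have increasing times. Hence $m\le w$.
\end{proof}

\begin{lemo}\label{L5}
Let $i$ be large, $x\in\Gc_i$ and $y\equiv_{R_i}x$. The chains $X$ and $Y$ started at $x$ and $y$ can be coupled so that, with probability at least $1-\eta_i$,
\[
X_g\equiv_{R_i/2}Y_g\ \mbox{ for all }g\le T_i,\qquad X_{T_i}\in\Gc_{i+1},\qquad X_{T_i}\equiv_{R_{i+1}}Y_{T_i}.
\]
\end{lemo}

\begin{proof}
Write $R=R_i$, $T=T_i$ and $w=\lceil R^{1/2}\rceil$. Couple the successive generations as in Lemma~\ref{L4}, starting with $U=B_R(x)$ and carrying the clean set forward. Use the same coins for the two roots, and take all the remaining data independent.

For $g\le T$, the ball $B_R(x)$ has at most $2^T\exp(R^{1/4})\le\exp(R_{i+1}^{1/4})$ descendants in $G_g$. By~\eqref{deg}, outside an event of probability at most
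\[
T2^Te^{R^{1/4}}\bigl(e^{\theta(60-R^{1/3}/20)}+R^{w/3}/w!\bigr)\le\eta_i/2,
\]
they all have degrees at most $R^{1/3}$, and in none of the $T$ generations do they contain a path of $w$ cells with increasing times. By Lemma~\ref{L4}(ii), all dirty cells then have heights exceeding $R-Tw>(1-\ep)R$. So the balls $B_{R/2}(X_g)$ are clean. By Lemma~\ref{L2}, so is $B_{R_{i+1}}(X_T)$, outside a further event of probability at most $R^{-20R}$. All three assertions follow.
\end{proof}

\begin{lemo}\label{L6}
For every large $i$, there exist $x^*\in\Gc_i$ and $\delta>0$ such that $\liminf_{g\to\infty}\pr_x(X_g\equiv_{R_i}x^*)\ge\delta$ for all~$x$.
\end{lemo}

\begin{proof}
\emph{Step 1: shielding.} Let the root have neighbors $u_1,\ldots,u_d$ in cyclic order; call them the \emph{ring}. Call the root and its descendants \emph{inner}. A division of any other cell is \emph{harmless} if it hits no inner cell.

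The cyclic list of $u_j$ consists of $u_{j-1}$, a nonempty arc of inner cells, $u_{j+1}$, and a nonempty arc of other cells. This description persists through inner and harmless divisions. Indeed, when $u_j$ divides harmlessly, one daughter receives the whole inner arc together with $u_{j-1}$ and $u_{j+1}$, and has its sister as a further neighbor. We rename this daughter~$u_j$. The sister has no inner neighbors.

Suppose that $u_j$ divides when it has degree $K$ and $q$ inner neighbors. If $K>4q$, the division is harmless with probability at least $1/2$, by (F3). If $K\le4q$, we use the cut $\{u_{j-1},u_{j+1}\}$. It is harmless, and it is admissible because both arcs are nonempty. By~\eqref{rule}, its probability is bounded below in terms of~$q$.

Consequently, any prescribed sequence of inner divisions and root choices over $h$ generations occurs, with all other divisions harmless, with probability at least some $c(d,h)>0$. This bound does not depend on the rest of the tissue.

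\emph{Step 2: building a grid.} Use one such generation to make the root a cell of degree~$4$. Then start afresh, with its four neighbors as the ring. An \emph{array} is a rectangular grid of inner cells with one diagonal in each unit square, each side of the rectangle being joined to the respective ring cell. The root is a $1\times1$ array.

A column of an array can be doubled as follows. Divide its cells from top to bottom, cutting each through its southern and northern neighbors. If the northern neighbor has just been divided, use its western daughter. These cuts are admissible, since they have a western neighbor on one side and an eastern one on the other. The result is again an array. So in one generation we can double all the columns or, similarly, all the rows.

After $2h$ generations we obtain a fixed $2^h\times2^h$ array, with the root at a central cell. Take $h$ so large that the ring is at distance more than $R_i+1$ from the root. The $R_i$-class is then determined. The ball $B_{R_i}$ has at most $(2R_i+1)^2$ cells, of degrees at most~$8$, so this class lies in~$\Gc_i$.

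Finally, by~\eqref{deg}, there is a constant $d$ such that, for every $x$, one has $\pr_x(\deg o_g\le d)\ge1/2$ for all sufficiently large~$g$. The Markov property completes the proof.
\end{proof}

\begin{lemo}\label{L7}
There exist a Banach space $\Bs$ of complex functions on rooted tissues, an index $i_*$ and a large $r\le R_{i_*}$ such that the following hold with $V:=V_r$.

{\rm(i)} For $F\in\Bs$, one has $|F|\le\|F\|V$, and $|F(x)-F(y)|\le4^{-s_i}\|F\|V(x)$ whenever $i\ge i_*$, $x\in\Gc_i$ and $y\equiv_{R_i}x$.

{\rm(ii)} Every bounded $R$-local $f$ belongs to $\Bs$, and $\|f\|\le Ce^{C\ln^2(R+2)}\sup|f|$.

{\rm(iii)} The operator $P$ is bounded on $\Bs$. Its spectrum in $\{|z|>1/2\}$ consists of isolated eigenvalues of finite algebraic multiplicity. The eigenvalue $1$ is algebraically simple, and the rest of the spectrum lies in $\{|z|<1\}$.
\end{lemo}

\begin{proof}
Take a large $i_*$ and put $r:=r_{i_*}$. Define $\|F\|_V:=\sup|F|/V$,
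\begin{gather*}
a_i(F):=\sup\bigl\{|F(x)-F(y)|/V(x):\ x\in\Gc_i,\ y\equiv_{R_i}x\bigr\},\\
[F]:=\sup_{i\ge i_*}\ \max_{0\le t<T_i}2^{i-i_*}4^{s_i+t}a_i(P^tF),\qquad\|F\|:=\max(\|F\|_V,[F]).
\end{gather*}
Note that $V(x)=V(y)$ in the definition of $a_i$, $i\ge i_*$. By~\eqref{lyap},
\begin{equation}\label{V8}
(P^gV^8)^{1/8}\le2V^\beta\le2V,\qquad g\ge1.
\end{equation}
So $[\,\cdot\,]$ is a supremum of $\|\cdot\|_V$-continuous seminorms, and $\Bs:=\{F:\|F\|<\infty\}$ is complete. Assertion (i) is clear. For~(ii), use the bound $a_i(P^tf)\le2\sup|f|$ if $R_i/2<R$. Otherwise use $a_i(P^tf)\le2\eta_i\sup|f|$, which follows from Lemma~\ref{L5}.

\emph{The essential spectrum.} By Lemma~\ref{L5}, \eqref{V8} and the Cauchy--Schwarz inequality,
\[
a_i(P^{T_i}F)\le2a_{i+1}(F)+4\eta_i^{1/2}\|F\|_V .
\]
Use this for the terms of $[PF]$ with $t=T_i-1$, and shift $t$ by one in the other terms. We obtain
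\[
[PF]\le\tfrac14[F]+\alpha\|F\|_V,\qquad\alpha:=\sup_{i\ge i_*}2^i4^{s_{i+1}}\eta_i^{1/2}.
\]
Put $s:=s_{i_*}$. For large $i_*$ we have $\alpha\le4^{-s}$. Thus $P$ is bounded, and
\[
[P^sF]\le4^{-s}[F]+3\alpha\|F\|_V\le4^{1-s}\|F\|.
\]

Choose a representative of each of the finitely many $R_{i_*}$-classes in $\Gc_{i_*}$. The functions $F\in\Bs$ vanishing at all of them form a closed subspace $\Bs_0$ of finite codimension. Let $F\in\Bs_0$ and $\|F\|\le1$, so that $|F|\le4^{-s}V$ on $\Gc_{i_*}$. If $\Delta_r(x)\le2r^2$, then Lemma~\ref{L3}(i) gives
\[
|P^sF(x)|\le2\bigl(4^{-s}+\eta_{i_*}^{1/2}\bigr)V(x)\le4^{1-s}V(x).
\]
Otherwise $V(x)\ge e^{\theta r^2/8}$. Since $r^2/s\to\infty$ as $i_*\to\infty$, we then have $|P^sF(x)|\le2V^\beta(x)\le4^{-s}V(x)$. Hence $\|P^sF\|\le2^{-s}\|F\|$ on~$\Bs_0$.

For $|z|>1/2$, it follows that $z^s-P^s$ is bounded below on $\Bs_0$, and therefore so is $z-P$. Thus $z-P$ is semi-Fredholm on the connected set $\{|z|>1/2\}$, and it is invertible for large~$|z|$. By the stability of the index and the analytic Fredholm theorem (see Chapter~IV, Section~5 in~\cite{Ka76}), the spectrum in this set consists of isolated eigenvalues of finite algebraic multiplicity.

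\emph{The unit circle.} Let $PF=zF$, where $F\ne0$ and $|z|\ge1$. Letting $g\to\infty$ in $|z|^g|F|\le\|F\|P^gV$ and using~\eqref{lyap}, we see that $|z|=1$ and $F$ is bounded. Put $\omega:=\sup_{x,y}|F(x)-F(y)|$.

Choose $i\ge i_*$ with $\sum_{j\ge i}\eta_j\le1/2$, and take $x^*$ and $\delta$ from Lemma~\ref{L6}. For $x$ and $y$ in the $R_i$-class of $x^*$, concatenate the couplings of Lemma~\ref{L5} up to time $s_j-s_i$. As $|z|=1$, this gives
\[
|F(x)-F(y)|\le\omega/2+2\cdot4^{-s_j}\|F\|V(x)\to\omega/2\quad\mbox{as }j\to\infty.
\]
Running independent chains from arbitrary $x$ and $y$ now yields $\omega\le(1-\delta^2/2)\omega$. So $F$ is constant and $z=1$. There is no nontrivial Jordan block at $1$, because the powers of $P$ are bounded in $\|\cdot\|_V$.
\end{proof}

From now on, $G_0$ is fixed and the constants may depend on it. We take $o_0$ uniform, so that $o_g$ is uniform in $G_g$ given the whole evolution of the tissue. By~\eqref{m21}, the variables
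\[
\xi_g(F):=n_g^{-1/2}\bigl(S_{g+1}(F)-2S_g(PF)\bigr)
\]
are martingale differences. With $\Ph:=\sqrt2P$, one has
\begin{equation}\label{mart}
S_g(F)=2^gS_0(P^gF)+n_{g-1}^{1/2}\sum_{t=0}^{g-1}\xi_t(\Ph^{g-1-t}F).
\end{equation}

We will approximate $\xi_g(F)$ by sums with a finite range of dependence. Let $F$ be real, $\|F\|\le1$ and $i\ge i_*$. On each $R_i$-class in $\Gc_i$, let $F_i$ equal the value of $F$ at a fixed representative of the class. Put $F_i:=0$ outside~$\Gc_i$. For $u\in G_g$, let $E_{u,i}$ be the event that $(G_g,u)\in\Gc_{i+1}$ and $B_{R_{i+1}}(G_g,u)$ contains no path of $\lceil R_{i+1}^{1/2}\rceil$ cells with increasing times. Put
\begin{gather*}
Z_u:=\sum_{j=0}^1F(G_{g+1},uj),\qquad Z_{u,i}:=\ind(E_{u,i})\sum_{j=0}^1F_i(G_{g+1},uj),\\
\xi_{g,i}:=n_g^{-1/2}\sum_{u\in G_g}\bigl(Z_{u,i}-\exn(Z_{u,i}|\Fc_g)\bigr).
\end{gather*}
Replacing $Z_{u,i}$ by $Z_u$ in the last formula gives $\xi_g(F)$.

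Apply Lemma~\ref{L4} with $U=B_{R_{i+1}-1}(G_g,u)$. On $E_{u,i}$, the balls of radius $R_i$ around the daughters of $u$ are clean. Therefore \emph{$Z_{u,i}$ is determined by the $R_{i+1}$-class of $(G_g,u)$ and the data of the cells in $B_{R_{i+1}}(G_g,u)$.}

\begin{lemo}\label{L8}
One has $\|\xi_g(F)-\xi_{g,i}\|_2\le C2^{-s_i}$ and $\|\xi_g(F)\|_2\le C$, uniformly in $g$, $i\ge i_*$ and $\|F\|\le1$.
\end{lemo}

\begin{proof}
By Lemma~\ref{L7}(i), $|F_i|\le V$ and $|F-F_i|\le(4^{-s_i}+\ind_{\Gc_i^c})V$. Take $u=o_g$. By Lemma~\ref{L3}(ii) and the path count in the proof of Lemma~\ref{L5}, $\pr(E_{u,i}^c)\le C\eta_i$. So \eqref{V8} and H\"older's inequality give
\[
\|Z_u-Z_{u,i}\|_4\le C(4^{-s_i}+\eta_i^{1/8})\le C4^{-s_i}.
\]
Put $D_u:=Z_{u,i+1}-Z_{u,i}$. Given $\Fc_g$, the variables $D_u$ and $D_{u'}$ are independent if $u$ and $u'$ are at distance more than $2R_{i+2}$. Bound each of the remaining covariances by the average of the two second moments. This yields
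\[
\exn(\xi_{g,i+1}-\xi_{g,i})^2\le\exn\bigl(|B_{2R_{i+2}}(X_g)|\,D_{o_g}^2\bigr)\le C2^{s_{i+m}}16^{-s_i}\le C4^{-s_i}.
\]
Here $m$ is a constant such that $R_{i+m}\ge2R_{i+2}$, and we used Lemma~\ref{L3}(ii) and the fact that $s_{i+m}/s_i\to1$. In the same way, $\exn\xi_{g,i_*}^2\le C$. For fixed $g$, we have $\xi_{g,i}\to\xi_g(F)$ in $L^2$ as $i\to\infty$. It remains to sum over~$i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{L7}(iii), there exist a continuous linear functional $\pi$ on $\Bs$ and a $\rho\in(2^{-1/2},1)$ such that $\|P^gF-\pi(F)\|\le C\rho^g\|F\|$. Neither depends on~$G_0$. Apply \eqref{mart} to $F-\pi(F)$. By Lemma~\ref{L8} and the orthogonality of martingale differences,
\begin{equation}\label{lln}
\|S_g(F)/n_g-\pi(F)\|_2\le C\rho^g\|F\|,\qquad F\in\Bs.
\end{equation}
The Borel--Cantelli lemma gives the almost sure rate, with any larger~$\rho$.

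For each $R$, the laws of the $R$-class of $X_g$ are tight by~\eqref{lyap}, and the probability of each class converges. So these laws converge in total variation. The limits are consistent in $R$, and define a law on locally finite rooted planar triangulations that agrees with $\pi$ on bounded local functions. The triangulation is infinite since $n_g\to\infty$. The exponential decay of $\pi_k$ follows from~\eqref{deg}. By Euler's formula, $\exn\deg o_g=6-12/n_g$, and \eqref{deg} allows us to pass to the limit.

Suppose that $\pi_d>0$, and choose $D$ with $\pi(\deg o=d,\ \Delta_1\le D)>0$. Let $4\le k\le2d$. From any state in this event, the following has probability bounded away from zero, by (F2), (F3) and~\eqref{rule}: all neighbors of the root divide before it and hit it, and then the root passes to a daughter of degree~$k$. Hence $\pi_k>0$ for $4\le k\le2d$. Repeating the argument with $2d$ in place of $d$, and so on, covers all $k\ge4$.
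\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
There are countably many $R$-classes, so a.s.\ their frequencies all converge simultaneously. This gives the first assertion. By the theorem of Gurel-Gurevich and Nachmias~\cite{GuNa13}, a distributional limit of finite planar graphs is a.s.\ recurrent if the degree of its root has an exponential tail. The volume bound follows from Lemma~\ref{L3}(ii) and Fatou's lemma, since $s_i\le C\ln^2R_i$.
\end{proof}

For Theorem~\ref{T2}, we need the limit law of the differences in~\eqref{mart}.

\begin{lemo}\label{L9}
There is a continuous nonnegative quadratic form $Q$ on the real functions in $\Bs$, not depending on $G_0$, such that, as $g\to\infty$,
\begin{align}
\exn\bigl|\exn(\xi_g(F)^2|\Fc_g)-Q(F)\bigr|&=O(g^{-a})\quad\mbox{for every }a>0,\label{var}\\
\exn\bigl(e^{{\rm i}\xi_g(F)}\big|\Fc_g\bigr)&\to e^{-Q(F)/2}\quad\mbox{in probability}.\label{chf}
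\end{align}
Moreover, $Q(f_k)>0$ for all $k\ge4$.
\end{lemo}

\begin{proof}
Let $\|F\|\le1$, $i\ge i_*$ and $R=R_{i+1}$. Only the cells $u$ with $(G_g,u)\in\Gc_{i+1}$ contribute to $\xi_{g,i}$. Join two such cells if their $R$-balls meet. Given $\Fc_g$, this is a dependency graph for the $Z_{u,i}$. Its degrees are at most $R^R$, because joined cells are linked by a path of at most $2R$ edges through cells of degrees at most $R^{1/3}$. Also, $|Z_{u,i}|\le2\exp(\theta R^{1/3})$. Therefore
\[
\exn(\xi_{g,i}^2|\Fc_g)=S_g(\Gamma_i)/n_g,\qquad\Gamma_i(G_g,u):=\sum_{u'}{\rm Cov}(Z_{u,i},Z_{u',i}|\Fc_g),
\]
where $\Gamma_i$ is a bounded $3R$-local function depending neither on $g$ nor on $G_0$. By Lemma~\ref{L7}(ii), $\|\Gamma_i\|\le Ce^{R^2}$. So \eqref{lln} and Lemma~\ref{L8} give
\[
\exn\bigl|\exn(\xi_g(F)^2|\Fc_g)-\pi(\Gamma_i)\bigr|\le C\bigl(2^{-s_i}+e^{R^2}\rho^g\bigr).
\]
Letting $g\to\infty$, we see that $Q(F):=\lim_i\pi(\Gamma_i)$ exists, that $|Q(F)-\pi(\Gamma_i)|\le C2^{-s_i}$, and that $Q(F)=\lim_g\exn\xi_g(F)^2$. The last formula defines a continuous nonnegative quadratic form. Choosing $i$ so that $R$ is of order $g^{1/3}$, we have $s_i\ge c\ln^2g$, which proves~\eqref{var}.

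For a sum of $n$ uniformly bounded variables with a dependency graph of bounded degree, each cumulant is $O(n)$, see~\cite{Ja88}. So, for fixed $i$, the conditional cumulants of $\xi_{g,i}$ of orders at least three tend to zero, while its conditional variance tends to $\pi(\Gamma_i)$ a.s. Its conditional law thus converges to $N(0,\pi(\Gamma_i))$. Letting $i\to\infty$ and using Lemma~\ref{L8}, we get~\eqref{chf}.

For the last assertion, call a cell of $G_g$ \emph{late} if it divides after all its neighbors. The cut of a late cell does not affect the list of any cell that has yet to divide. Condition on $\Fc_g$, on all the times, and on the data of the cells that are not late. The degrees $K_u$ of the late cells at their divisions are then determined, and their pairs $(I_u,M_u)$ are independent with the prescribed laws.

Given also all the other cuts, the cut of a late cell $u$ contributes
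\[
\chi_u:=\ind(M_u=k-2)+\ind(K_u-M_u=k-2)
\]
to $S_{g+1}(f_k)$ through the daughters of $u$. It contributes one more term for each of the two cells it hits, depending only on that cell. Each end of the cut is uniform given $M_u$, so the conditional mean of these two terms does not depend on~$M_u$. Thus the conditional expectation of $S_{g+1}(f_k)$ given $M_u$ is $\chi_u$ plus a constant. By Bessel's inequality, the conditional variance of $S_{g+1}(f_k)$ is at least the sum of the variances of the~$\chi_u$.

A cell of degree $k+3$ in $G_g$ is late with probability $1/(k+4)$. It then has $k+3\le K_u\le2k+6$, so that $\chi_u$ takes both zero and nonzero values. By~\eqref{rule}, its variance is bounded below in terms of~$k$. Hence $Q(f_k)\ge c_k\pi_{k+3}>0$ for some $c_k>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $\Lambda$ be the set of eigenvalues of $2P$ on $\Bs$ with $\sqrt2\le|\lambda|<2$. It is finite by Lemma~\ref{L7}. Use the spectral projections to write
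\[
f-\pi(f)=f^++f^0+f^-,
\]
where the three real summands correspond to the parts of the spectrum of $\Ph$ outside, on and inside the unit circle. The first two lie in finite-dimensional spaces on which $\Ph$ is invertible. As $m\to\infty$, the norms of $\Ph^{-m}f^+$ and $\Ph^mf^-$ decay exponentially, and those of $\Ph^{\pm m}f^0$ grow at most polynomially.

Let $\mathcal E$ be the real spectral subspace for the unit circle, and put
\[
\Nc:=\{F\in\mathcal E:\ Q(\Ph^mF)=0\mbox{ for all }m\in\mathbb Z\}.
\]
This is a linear subspace. Fix a linear projection $\Pi$ of $\mathcal E$ onto~$\Nc$. By~\eqref{var}, $\|\xi_t(F)\|_2=O(t^{-a})\|F\|$ on $\Nc$ for every~$a$. Hence the series in
\[
\Psi_g:=2^gS_0\bigl(P^g(f^++f^0)\bigr)+n_{g-1}^{1/2}\sum_{t=0}^\infty\xi_t\bigl(\Ph^{g-1-t}f^++\Pi\Ph^{g-1-t}f^0\bigr)
\]
converges in $L^2$. Writing the powers of $\Ph$ in Jordan form shows that $\Psi_g=\sum_{\lambda\in\Lambda}\lambda^gW_\lambda(g)$, with polynomials $W_\lambda$ as in the theorem.

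Put $H_m:=(1-\Pi)\Ph^mf^0$. Let $K_m:=\Ph^mf^-$ for $m\ge0$, and $K_m:=-\Ph^mf^+$ for $m<0$. By~\eqref{mart},
\begin{equation}\label{rem}
\frac{S_g(f)-n_g\pi(f)-\Psi_g}{n_{g-1}^{1/2}}
=\sum_{t=0}^\infty\xi_t(K_{g-1-t})+\sum_{t=0}^{g-1}\xi_t(H_{g-1-t})+o(1)
\end{equation}
in $L^2$. The $o(1)$ accounts for the initial term containing $f^-$ and for the terms with $t\ge g$ containing~$\Pi$. The first sum in \eqref{rem} is bounded in $L^2$.

\emph{Case 1: $f^0\in\Nc$.} This holds, in particular, if $\Lambda$ does not meet the circle $|\lambda|=\sqrt2$. All the $H_m$ vanish. By Lemma~\ref{L8}, the terms of the first sum with $|g-1-t|>h$ have a total $L^2$-norm that tends to zero as $h\to\infty$, uniformly in~$g$. Apply \eqref{chf} to the remaining terms, conditioning successively from the last one. It follows that the sum converges in law to the centered normal distribution with variance
\[
2\sigma^2:=\sum_{m\in\mathbb Z}Q(K_m).
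\]
This is the assertion with $\kappa=0$.

Suppose that $\sigma=0$. The zeros of $Q$ form a linear space. It contains the constants, $f^0$, $f^-$, and the span of $\{\Ph^mf^+:m<0\}$, which includes $f^+$. So $Q(f)=0$, which is impossible for $f=f_k$ by Lemma~\ref{L9}.

\emph{Case 2: $f^0\notin\Nc$.} Then $H_m$ is a nonzero finite sum of terms $z^mm^jF_{z,j}$ with $|z|=1$. Let $l$ be the largest power $j$ that occurs, and put $\kappa:=2l+1$. Cross terms with different $z$ average out. Therefore $\sum_{m<g}\|H_m\|^2\ge cg^\kappa$ for large $g$, where $c>0$ may now depend on~$f$, and the limit
\[
2\sigma^2:=\lim_{g\to\infty}g^{-\kappa}\sum_{m=0}^{g-1}Q(H_m)
\]
exists. Let $d:=\dim\mathcal E$. By the Cayley--Hamilton theorem, the form $F\mapsto\sum_{j=0}^{d-1}Q(\Ph^jF)$ on $\mathcal E$ vanishes exactly on $\Nc$. So it dominates $c\|(1-\Pi)F\|^2$. Since $Q(H_m)=Q(\Ph^mf^0)$, this gives $\sum_{j=0}^{d-1}Q(H_{m+j})\ge c\|H_m\|^2$, and hence $\sigma>0$.

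Consider the martingale differences $g^{-\kappa/2}\xi_t(H_{g-1-t})$, $0\le t<g$. As $\mathcal E$ is finite-dimensional and $\|H_m\|=O(g^l)$ for $0\le m<g$, it follows from \eqref{var} that the sum of their conditional variances tends to $2\sigma^2$ in~$L^1$. For each $F\in\mathcal E$, the variables $\xi_t(F)$ converge in law together with their second moments, so their squares are uniformly integrable. This gives the Lindeberg condition. The martingale central limit theorem (Corollary~3.1 in~\cite{HaHe80}) shows that the second sum in~\eqref{rem}, divided by $g^{\kappa/2}$, converges in law to $N(0,2\sigma^2)$. The first sum is negligible on this scale. Since $n_g=2n_{g-1}$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ab17}
{\sc Abdullah, A., Avraam, D., Chepizhko, O., Vaccari, T., Zapperi, S., La Porta, C.A.M., and Vasiev, B.} (2017).
Universal statistics of epithelial tissue topology. arXiv:1710.08527.

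\bibitem{AtKa68}
{\sc Athreya, K.B., and Karlin, S.} (1968).
Embedding of urn schemes into continuous time Markov branching processes and related limit theorems.
{\em Ann.\ Math.\ Statist.} 39, 1801--1817.

\bibitem{BeSc01}
{\sc Benjamini, I., and Schramm, O.} (2001).
Recurrence of distributional limits of finite planar graphs.
{\em Electron.\ J.\ Probab.} 6, no.~23.

\bibitem{BiLa09}
{\sc Binder, B.J., and Landman, K.A.} (2009).
Exclusion processes on a growing domain.
{\em J.~Theoret.\ Biol.} 259, 541--551.

\bibitem{Bo19}
{\sc Borovkov, K.} (2019).
Gaussian process approximations for multicolor P\'olya urn models. arXiv preprint.

\bibitem{CoCh96}
{\sc Cowan, R., and Chen, S.} (1996).
The random division of faces in a planar graph.
{\em Adv.\ Appl.\ Probab.} 28, 377--383.

\bibitem{CoMo88}
{\sc Cowan, R., and Morris, V.B.} (1988).
Division rules for polygonal cells.
{\em J.~Theoret.\ Biol.} 131, 33--42.

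\bibitem{DDJS09}
{\sc David, F., Dukes, M., Jonsson, T., and Stef\'ansson, S.\"O.} (2008).
Random tree growth by vertex splitting. arXiv:0811.3183.

\bibitem{GPNP06}
{\sc Gibson, M.C., Patel, A.B., Nagpal, R., and Perrimon, N.} (2006).
The emergence of geometric order in proliferating metazoan epithelia.
{\em Nature} 442, 1038--1041.

\bibitem{GuNa13}
{\sc Gurel-Gurevich, O., and Nachmias, A.} (2013).
Recurrence of planar graph limits.
{\em Ann.\ Math.} 177, 761--781.

\bibitem{HaHe80}
{\sc Hall, P., and Heyde, C.C.} (1980).
{\em Martingale Limit Theory and Its Application.} Academic Press, New York.

\bibitem{HeHe01}
{\sc Hennion, H., and Herv\'e, L.} (2001).
{\em Limit Theorems for Markov Chains and Stochastic Properties of Dynamical Systems by Quasi-Compactness.} Springer, Berlin.

\bibitem{Ja88}
{\sc Janson, S.} (1988).
Normal convergence by higher semiinvariants with applications to sums of dependent random variables and random graphs.
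{\em Ann.\ Probab.} 16, 305--312.

\bibitem{Ja04}
{\sc Janson, S.} (2004).
Functional limit theorems for multitype branching processes and generalized P\'olya urns.
{\em Stoch.\ Proc.\ Appl.} 110, 177--245.

\bibitem{Ka76}
{\sc Kato, T.} (1976).
{\em Perturbation Theory for Linear Operators.} 2nd edn. Springer, Berlin.

\bibitem{KeSt66}
{\sc Kesten, H., and Stigum, B.P.} (1966).
Additional limit theorems for indecomposable multidimensional Galton--Watson processes.
{\em Ann.\ Math.\ Statist.} 37, 1463--1481.

\bibitem{KZS19}
{\sc Kokalj Ladan, M., Ziherl, P., and \v{S}iber, A.} (2019).
Topology of dividing planar tilings: Mitosis and order in epithelial tissues.
{\em Phys.\ Rev.~E} 100, 012410.

\bibitem{KoSa23}
{\sc Kolesko, K., and Sava-Huss, E.} (2023).
Limit theorems for discrete multitype branching processes counted with a characteristic.
{\em Stoch.\ Proc.\ Appl.} 162, 49--75.

\bibitem{Le28}
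{\sc Lewis, F.T.} (1928).
The correlation between cell division and the shapes and sizes of prismatic cells in the epidermis of Cucumis.
{\em Anat.\ Rec.} 38, 341--376.

\bibitem{Ma98}
{\sc Malyshev, V.A.} (1998).
Stochastic evolution via graph grammars. INRIA Report 3380.

\bibitem{PGGN09}
{\sc Patel, A.B., Gibson, W.T., Gibson, M.C., and Nagpal, R.} (2009).
Modeling and inferring cleavage patterns in proliferating epithelia.
{\em PLoS Comput.\ Biol.} 5, e1000412.

\bibitem{SCWN11}
{\sc Sandersius, S.A., Chuai, M., Weijer, C.J., and Newman, T.J.} (2011).
Correlating cell behavior with tissue topology in embryonic epithelia.
{\em PLoS ONE} 6, e18081.

\bibitem{StTh15}
{\sc Stef\'ansson, S.\"O., and Th\"ornblad, E.} (2015).
Almost sure convergence of vertex degree densities in the vertex-splitting model. arXiv:1511.02332.

\bibitem{XKJ18}
{\sc Xin, Y., Karunarathna Mudiyanselage, C.M., and Just, W.} (2018).
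Development of epithelial tissues: How are cleavage planes chosen?
{\em PLoS ONE} 13, e0205834.

\bibitem{Yo98}
{\sc Young, L.-S.} (1998).
Statistical properties of dynamical systems with some hyperbolicity.
{\em Ann.\ Math.} 147, 585--650.

\end{thebibliography}
\end{document}
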